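\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\de}{\partial}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Eigenfunctions on analytic surfaces]{Failure of B\'ezout bounds for eigenfunctions on real-analytic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
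An eigenfunction with eigenvalue $\lambda$ of an analytic elliptic operator resembles a polynomial of degree $\sqrt\lambda$. On a surface, this suggests that it has $O(\lambda)$ isolated critical points and $O(\sqrt\lambda)$ isolated zeros on a fixed analytic curve. We show that both numbers can grow faster than any prescribed function of $\lambda$.

For critical points, we prove this for a Schr\"odinger operator $-\Delta_g+V$ on the two-dimensional torus, with $g$ and $V$ fixed and real-analytic, and $V$ as small as we like. This gives a negative answer to the Schr\"odinger version of a question of Buhovsky, Logunov and Sodin. The case $V=0$ is not decided here.

For zeros, we prove it for spherical harmonics on the round sphere. It follows that the ``goodness'' hypothesis in the bound of Toth and Zelditch cannot be removed, and that there are bad curves on which no eigenfunction vanishes identically.
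\end{abstract}

\maketitle

\section{Introduction}

This paper is about the complexity of the real solutions of
\begin{equation}\label{eq:eig}
(-\Delta_g+V)\f=\lambda\f
\end{equation}
on a closed surface, when the metric $g$ and the potential $V$ are real-analytic and fixed, and $\lambda\to\infty$. By ``complexity'' we mean the number of solutions of two equations involving $\f$ and its derivatives. Since the work of Donnelly and Fefferman \cite{DF} on the length of nodal sets, it has been customary to compare $\f$ with a polynomial of degree $\sqrt\lambda$. B\'ezout's theorem then suggests two questions.

(1) Is the number of isolated \emph{critical points} of $\f$ at most $O(\lambda)$?

(2) Is the number of isolated \emph{zeros} of $\f$ on a fixed analytic curve at most $O(\sqrt\lambda)$?

We prove that both answers are negative, and that they stay negative if $\lambda$ and $\sqrt\lambda$ are replaced by any other function of $\lambda$. Throughout the paper $\omega:\R\to[1,\infty)$ is an arbitrary increasing function.

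\subsection{Critical points, forbidden regions and arbitrary growth}
Let us first recall what is known for $V=0$. Jakobson and Nadirashvili \cite{JN} showed that on a torus the number of critical points can stay bounded along a sequence of eigenfunctions. Gu and Yau \cite{GY} recently proved that this cannot happen on the other closed orientable surfaces. In the opposite direction, Buhovsky, Logunov and Sodin \cite{BLS} constructed a \emph{smooth} metric on the torus with a sequence of eigenfunctions that have infinitely many isolated critical points.

In the analytic case the number of isolated critical points is finite, and it is asked in \cite{BLS} whether it has an asymptotic upper bound in terms of the eigenvalue. The B\'ezout bound is discussed by Toth and Zelditch \cite{TZ09}, who give evidence for it by counting critical points on the boundary of plane domains. B\'erard, Charron and Helffer \cite{BCH} have analytic examples with any given number of critical points, but their metric changes with that number.

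We answer the question for Schr\"odinger operators. Let $\T=\R/2\pi\Z$ and, for $s>0$, endow $\T^2$ with the metric of revolution
\[
g_s=dt^2+\frac{dy^2}{s+\sin^2(t/2)}.
\]
For $r\ge0$ and a function $f$ on $\T^2$ with Fourier coefficients $\hat f(j,m)$, set
\[
\|f\|_r=\sum_{j,m\in\Z}|\hat f(j,m)|\,e^{r(|j|+|m|)}.
\]
Denote by $\cA_r$ the Banach space of real functions that are even in $t$, even in $y$, and have $\|f\|_r<\infty$. For $r>0$ its elements are real-analytic.

\begin{thm}\label{thm:crit}
For almost every $s>0$ there are $r,\delta>0$ with the following property. For every $\omega$, there is a residual set of potentials $V$ in the ball $\{V\in\cA_r:\|V\|_r<\delta\}$ for which $-\Delta_{g_s}+V$ has eigenfunctions $\f_k$, with eigenvalues $\lambda_k\to\infty$, such that
\[
\#\{\text{nondegenerate local maxima of }\f_k\}\ge\omega(\lambda_k).
\]
\end{thm}

Let us explain where the difficulty lies. If an eigenfunction has a whole circle of critical points, an arbitrarily small perturbation breaks the circle into as many points as we wish. On a surface of revolution this is easy to do once. However, the perturbation destroys the symmetry, and we must repeat the operation infinitely many times. So we have to produce a critical circle for an operator with \emph{no} continuous symmetry, by a perturbation that is small in a \emph{fixed} complex strip. In particular, cutoff functions are not available.

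We place the circle $\Gamma=\{t=\pi\}$ in the classically forbidden region of an eigenfunction $u$ that concentrates on the geodesic $\{t=0\}$. An exponentially small change of the potential scatters a tiny part of $u$ into a wave that reaches $\Gamma$. Since $u$ is even smaller there, near $\Gamma$ the new eigenfunction is essentially the scattered wave, and we are free to design this wave.

\begin{remark}\label{rem:metric}
Theorem \ref{thm:crit} does not settle the question of \cite{BLS} as originally posed, which concerns $V=0$. Our proof uses, in Lemma \ref{lem:loc}, that the perturbations made at earlier steps are of lower order than the Laplacian. This is true for potentials and false for metrics.
\end{remark}

\subsection{Nodal intersections and bad curves}
For question (2) we take $V=0$. Following \cite{TZ09,TZ21}, a connected analytic curve $\gamma$ is \emph{good} for a sequence of $L^2$-normalized eigenfunctions if $\sup_\gamma|\f_k|\ge e^{-a\sqrt{\lambda_k}}$ for some constant $a$, and \emph{bad} otherwise. Toth and Zelditch proved that on a good curve $\f_k$ has $O(\sqrt{\lambda_k})$ zeros \cite{TZ21}. This bound is known without the hypothesis for curves with nonvanishing curvature on the flat torus, by Bourgain and Rudnick \cite{BR}, and for certain curves on hyperbolic surfaces, by Jung \cite{Jung}.

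The standard bad curves are those on which the eigenfunctions vanish identically. According to the survey \cite[Section 4]{Zel} these were the only known ones, and Wu and Xiao \cite{WX} recently showed that they need not be geodesics. Toth and Zelditch pose the problem of characterizing bad curves, and ask whether a bad sequence has to vanish on the curve \cite[Introduction]{TZ21}.

We show that the simplest surface already carries bad curves of a different kind, on which the bound fails completely. Let $\cB_r$ be the Banach space of real functions $h$ on $\T$ with $h(y+\pi)=-h(y)$ and
\[
\|h\|_{\cB_r}=\sum_n|n|^3|\hat h(n)|e^{r|n|}<\infty.
\]
For $r>0$, each $h\in\cB_r$ defines a closed embedded analytic curve in the unit sphere $S^2\subset\R^3$:
\[
\gamma_h=\frac{x_h}{|x_h|},\qquad x_h(y)=(\cos y,\sin y,h(y)).
\]

\begin{thm}\label{thm:curve}
For every $r>0$ there is $\delta>0$ with the following property. For every $\omega$, there is a residual set of functions $h$ in the ball $\{\|h\|_{\cB_r}<\delta\}$ for which there exist $L^2$-normalized real spherical harmonics $Y_k$, of degrees $\ell_k\to\infty$, such that:
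\begin{enumerate}
\item all the zeros of $Y_k$ on $\gamma_h$ are simple, and any given arc of $\gamma_h$ contains at least $\omega(\ell_k)$ of them for all large $k$;
\item $\sup_{\gamma_h}|Y_k|\le e^{-\omega(\ell_k)}$.
\end{enumerate}
Moreover, no nonzero spherical harmonic vanishes on an arc of $\gamma_h$.
\end{thm}

Such a curve is not a geodesic, so it contains arcs with nonvanishing curvature. Hence the result of \cite{BR} has no analogue on the sphere. Our sequence $Y_k$ has density zero, and we say nothing about the part of the problem in \cite{TZ21} that concerns sequences of positive density.

\begin{remark}
Both proofs follow a known pattern: one shows that degenerate configurations are dense, perturbs them, and iterates. It appears in the counterexample of Cornalba and Shiffman to the transcendental B\'ezout problem \cite{CS}, in the work of Gwo\'zdziewicz, Kurdyka and Parusi\'nski \cite{GKP} and of Basu, Lerario and Natarajan \cite{BLN} on zeros of polynomials on definable sets, and in dynamics \cite{Kal,Asa}. The new ingredients are the two density statements, Propositions \ref{prop:dense} and \ref{prop:nodal}. Their proofs use several standard devices: exclusion of resonant parameters and iteration of resolvent bounds, as in \cite{FS,CW}; Agmon's weighted estimate \cite{Agmon}; choosing a function first and reading off the operator, as in \cite{BCH}; and Whittaker's integral representation of harmonic polynomials.
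\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:crit} is devoted to Theorem \ref{thm:crit}. We select the metric in Section \ref{sec:gaps}, study the concentrated eigenfunction in Section \ref{sec:loc}, construct the scattered wave in Section \ref{sec:wave}, and create the critical points in Section \ref{sec:trace}. Section \ref{sec:curve} contains the proof of Theorem \ref{thm:curve} and can be read independently.

\section{Critical points, forbidden regions and arbitrary growth}\label{sec:crit}

\subsection{Isolated eigenvalues}\label{sec:gaps}
Write $q(t)=\sin^2(t/2)$ and $Q=s+q$. The substitution $\f=Q^{1/4}u$ turns \eqref{eq:eig} into $H_Vu=\lambda u$, where
\[
H_V=-\de_t^2-Q\,\de_y^2+U+V,\qquad U=Q^{1/4}\big(Q^{-1/4}\big)''.
\]
We let $H_V$ act on the space $\cH$ of real $L^2$ functions on $\T^2$ that are even in each variable. The symbol $\|\cdot\|$, without a subscript, is the $L^2$ norm for the normalized measure on $\T$ or $\T^2$. The norms $\|\cdot\|_r$ are submultiplicative and dominate the supremum norm.

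We expand $f\in\cH$ as $f=\sum_{m\in\Z}f_m(t)e^{imy}$ and call $f_m=f_{-m}$ the $m$-th \emph{mode} of $f$. On this mode $H_0$ acts as
\[
h_m=-\de_t^2+m^2Q+U.
\]
This is an operator on even functions of $t$, or equivalently on $[0,\pi]$ with Neumann conditions. Let $E_{m,0}<E_{m,1}<\dots$ be its eigenvalues. Up to the constant $sN^2$ and the bounded term $U$, the operator $h_N$ is Mathieu's operator, so that \cite[\S28.8(i)]{DLMF} gives
\begin{equation}\label{eq:mathieu}
E_{N,k}=sN^2+\left(2k+\tfrac12\right)N+O(1),\qquad k=0,1,
\end{equation}
locally uniformly in $s>0$. Put $E_N=E_{N,0}$. For $m\ge0$, $m\ne N$, define
\[
\gamma_m=\operatorname{dist}(E_N,\operatorname{spec}h_m),\qquad \cR=\{m:\gamma_m<N^{1/2}\}.
\]
Both depend on $N$ and $s$. We think of $\cR$ as the set of resonant modes.

\begin{lemma}\label{lem:gaps}
For almost every $s>0$ there are $c_0\in(0,1]$ and an infinite set $\cN\subset\N$ such that, for every $N\in\cN$,
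\begin{equation}\label{eq:gaps}
\gamma_m\ge c_0\quad\text{for all }m\ne N,\qquad\qquad \sum_{m\in\cR}\frac1{|N-m|}\le N^{-1/3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $s$ vary in a compact interval $J\subset(0,\infty)$ and let $N$ be large. In this proof the constants depend only on $J$. If $m>N$, then $\gamma_m\ge s(m^2-N^2)\ge2sN$, so these modes play no role. We claim that for $0\le m<N$ and $0<G\le N$,
\begin{equation}\label{eq:wegner}
\big|\{s\in J:\gamma_m<G\}\big|\le CG/N.
\end{equation}

By the min--max principle, $E_{m,k}-sm^2$ is a Lipschitz function of $s$, with constant $\sup|\de_sU|$. Hence $E_N-E_{m,k}$ increases with slope at least $(N^2-m^2)/2$. Therefore, for each $k$, the inequality $|E_N-E_{m,k}|<G$ holds on a set of measure at most $4G/(N^2-m^2)$.

If this set is not empty, then by \eqref{eq:mathieu} the $k$-th eigenvalue of $-\de_t^2+m^2q$ is smaller than $Y=C(N^2-m^2)$. To count such $k$, cut $[0,\pi]$ at $a=\min(\pi,\pi\sqrt Y/m)$ and impose Neumann conditions there. Since $q(t)\ge t^2/\pi^2$, the right piece has no eigenvalue below $Y$. The left piece has at most
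\[
1+\frac{a\sqrt Y}{\pi}=1+\min\left(\sqrt Y,\frac Ym\right)\le C\,\frac{N^2-m^2}{N}
\]
such eigenvalues, where we used $\sqrt Y$ for $m<N/2$ and $Y/m$ otherwise. This proves \eqref{eq:wegner}.

By \eqref{eq:wegner} with $G=c_0$, the first condition in \eqref{eq:gaps} fails on a set of measure at most $Cc_0$. By \eqref{eq:wegner} with $G=N^{1/2}$, the sum in \eqref{eq:gaps} has integral $O(N^{-1/2}\log N)$ over $J$, so the second condition fails on a set of measure $o(1)$. Thus the set of $s\in J$ for which \eqref{eq:gaps} holds for infinitely many $N$ has measure at least $|J|-Cc_0$. We conclude by letting $c_0\to0$.
\end{proof}

From now on we fix $s$, $c_0$ and $\cN$ as in Lemma \ref{lem:gaps}, and we set $\delta=c_0/10$. By \eqref{eq:mathieu} and \eqref{eq:gaps}, after removing finitely many elements from $\cN$, each $E_N$ with $N\in\cN$ is a simple eigenvalue of $H_0$ on $\cH$, at distance at least $10\delta$ from the others. The min--max principle gives the following consequence.

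\smallskip
\noindent$(*)$ \emph{If $V\in\cH$ and $\sup|V|<\delta$, then $H_V$ has on $\cH$ exactly one eigenvalue $\lambda_N(V)$ in $(E_N-\delta,E_N+\delta)$. It is simple, and the other eigenvalues are at distance at least $8\delta$ from this interval.}
\smallskip

Our goal is the next statement.

\begin{prop}\label{prop:dense}
There is $r>0$, depending only on $s$, with the following property. Let $V\in\cH$ be a trigonometric polynomial with $\|V\|_0<\delta$, and let $(M_N)$ be any sequence of positive integers. Then there are $V'_N\in\cA_r$, converging to $V$ in $\cA_r$ as $N\to\infty$ in $\cN$, such that for large $N$ the eigenvalue $\lambda_N(V'_N)$ has an eigenfunction $u'\in\cH$ for which $Q^{1/4}u'$ has at least $M_N$ nondegenerate local maxima.
\end{prop}

Until the end of its proof we fix $V$, of degree at most $K\ge1$, and write $H=H_V$ and $\lambda=\lambda_N(V)$. We always assume that $N\in\cN$ is large enough, depending on $V$. The letter $C$ and the $O$-notation stand for constants that may depend on $V$, but not on $N$.

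It is essential that the exponential rates do \emph{not} depend on $V$. We call a quantity \emph{negligible} if it is at most $e^{-aN}$ for large $N$, with $a>0$ depending only on $s$. We also fix $\theta\in(0,\frac14)$ such that
\begin{equation}\label{eq:theta}
(s+1)\theta^2\le\frac s2,\qquad \left(s+\tfrac12\right)(1-\theta)^2>s.
\end{equation}

\subsection{Localization in frequency and in space}\label{sec:loc}
We will use two weighted norms:
\begin{gather*}
|f|_i=\sum_{m\in\Z}e^{d_i(m)}\|f_m\|\qquad(i=1,2),\\
d_1(m)=\operatorname{dist}(m,\{\pm N\}),\qquad d_2(m)=\operatorname{dist}(m,\{0,\pm2N\}).
\end{gather*}
Since $d_i$ is $1$-Lipschitz, we have $|Vf|_i\le e^K|f|_i$. Let $F>0$ be the ground state of $h_N$, with $\|F\|=1$.

\begin{lemma}\label{lem:loc}
The eigenfunction $u\in\cH$ of $H$ with eigenvalue $\lambda$ can be normalized so that
\[
u=2F(t)\cos Ny+\tilde u,\qquad |\tilde u|_1\le CN^{-1/3}.
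\]
\end{lemma}

\begin{proof}
Normalize $u$ by $\sup_m\|u_m\|=1$. For $|m|\ne N$, the equation $(h_m-\lambda)u_m=-(Vu)_m$ gives
\begin{equation}\label{eq:step}
\|u_m\|\le\frac{2\delta}{\gamma_{|m|}}\,\max_{|m'-m|\le K}\|u_{m'}\|.
\end{equation}
The factor is always at most $1/5$, and it is at most $N^{-1/2}$ when $|m|\notin\cR$. In particular $\|u_N\|=1$. Since $\|(h_N-\lambda)u_N\|\le\delta$, by \eqref{eq:mathieu} the component of $u_N$ orthogonal to $F$ is $O(1/N)$. After a change of sign, $\|u_N-F\|=O(1/N)$.

Let $\mu(j)=\sup\{\|u_m\|:d_1(m)\ge j\}$, so that $\mu(j)=1$ for $j\le0$. Let $j\ge1$. If $d_1(m)\ge j+K$, then \eqref{eq:step} gives $\|u_m\|\le\mu(j)/5$. So $\mu(j)$ is attained at some $m$ with $d_1(m)\in[j,j+K)$. If this interval does not meet $d_1(\cR)$, we get
\[
\mu(j)\le N^{-1/2}\mu(j-K).
\]
In any case $\mu(j)\le\mu(j-K)$.

We apply this at $j,j-K,\dots,j-(n-1)K$, where $n=\lceil j/K\rceil$. The $n$ corresponding intervals are disjoint and contained in $[1,2nK)$. By \eqref{eq:gaps}, at most $2nKN^{-1/3}\le n/3$ of them meet $d_1(\cR)$. Hence $\mu(j)\le N^{-n/3}$, and
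\[
\sum_{|m|\ne N}e^{d_1(m)}\|u_m\|\le4K\sum_{n\ge1}\big(e^KN^{-1/3}\big)^n\le CN^{-1/3}.\qedhere
\]
\end{proof}

Consider the circle $\Gamma=\{t=\pi\}$ and its neighborhoods $\Sigma_i=\{|t-\pi|\le2^{-i}\pi\}$, for $i=1,2,3$. We record two elementary inequalities:
\begin{equation}\label{eq:trace}
\|f\|_{H^1}\le C\big(N\|f\|+\|(H-\lambda)f\|\big),\qquad \|f\|^2_{L^2(\Gamma)}\le C\|f\|_{L^2(\Sigma_3)}\|f\|_{H^1}.
\end{equation}
The first is an integration by parts, and it stays true if $V$ is replaced by any potential bounded by $\delta$. The second is the trace inequality. The next lemma expresses the fact that $\Sigma_1$ is forbidden for the high modes.

\begin{lemma}\label{lem:agmon}
There is $b>0$, depending only on $s$, such that if $f\in H^2\cap\cH$ and $f_m=0$ for $|m|<(1-\theta)N$, then
\[
\|f\|_{L^2(\Sigma_{i+1})}\le\|(H-\lambda)f\|_{L^2(\Sigma_i)}+e^{-bN}\|f\|,\qquad i=1,2.
\]
\end{lemma}

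\begin{proof}
Choose smooth functions $\chi(t)$ and $\zeta(t)$ with values in $[0,1]$, such that $\zeta=1$ on $\Sigma_{i+1}$, $\chi=1$ on the support of $\zeta$, and $\chi$ is supported in $\Sigma_i$. Let $w=\chi e^{bN\zeta}$. On $\Sigma_1$ we have $Q\ge s+\frac12$. By \eqref{eq:mathieu} and \eqref{eq:theta}, there is $\kappa>0$ depending only on $s$ such that
\begin{align*}
\int w^2f\,(H-\lambda)f&=\int|\de_t(wf)|^2-w'^2f^2+w^2\big(Q(\de_yf)^2+(U+V-\lambda)f^2\big)\\
&\ge\kappa N^2\|wf\|^2-\|w'f\|^2.
\end{align*}
Moreover $|w'|\le|\chi'|+bN|\zeta'|w$. If $4b^2\sup|\zeta'|^2\le\kappa$, we obtain
\[
\tfrac\kappa2N^2\|wf\|^2\le\|w(H-\lambda)f\|\,\|wf\|+2\|\chi'f\|^2.
\]
For large $N$ this implies $\|wf\|\le\|w(H-\lambda)f\|+\|f\|$. It remains to divide by $e^{bN}$.
\end{proof}

\begin{cor}\label{cor:small}
The norms $\|u\|_{L^2(\Sigma_2)}$ and $\|u\|_{L^2(\Gamma)}$ are negligible.
\end{cor}

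\begin{proof}
Let $P$ be the projection on the modes $|m|\ge(1-\theta)N$. For every $f$ we have $\|(1-P)f\|\le e^{-\theta N}|f|_1$. Since $|u|_1\le C$, both $(1-P)u$ and
\[
(H-\lambda)Pu=(1-P)VPu-PV(1-P)u
\]
have negligible norm. Apply Lemma \ref{lem:agmon} to $Pu$, and then \eqref{eq:trace} to $u$.
\end{proof}

\subsection{The scattered wave}\label{sec:wave}
If we add $\e W$ to the potential and the eigenvalue does not move, then to first order $u$ becomes $u+\e z$, where $(H-\lambda)z+Wu=0$. We now choose $W$ so that $z$ is almost constant on $\Gamma$.

\begin{prop}\label{prop:wave}
There are a function $z\in H^2\cap\cH$ and a trigonometric polynomial $W\in\cH$, with frequencies $|j|+|m|\le(\sqrt s+3)N$, such that
\[
\|W\|_0\le CN^{5/4},\qquad\|z\|\le CN^{1/4},
\]
and such that $\|(H-\lambda)z+Wu\|$ and $\|z-1\|_{L^2(\Gamma)}$ are negligible.
\end{prop}

\begin{proof}
Let $P_0$ and $P_2$ be the projections on the modes $|m|\le\theta N$ and $|m|\ge3N/2$ respectively. For $|m|\le\theta N$, let $k_m$ be the integer part of $\sqrt{\lambda-sm^2}$. It is comparable to $N$. Consider the space of real sequences $a=(a_m)_{|m|\le\theta N}$ with $a_{-m}=a_m$, normed by $|a|=\sum e^{|m|}|a_m|$, and set
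\[
W_a=\cos(Ny)\sum_{|m|\le\theta N}a_m\cos(k_mt)\,e^{imy}.
\]
Then $\|W_a\|_0\le|a|$. Since $d_2(m+m'\pm N)\le|m|+d_1(m')$, we also have
\begin{equation}\label{eq:Wa}
|W_af|_2\le|a|\,|f|_1.
\end{equation}
With the notation of Lemma \ref{lem:loc}, the identity $2\cos^2Ny=1+\cos2Ny$ gives
\begin{equation}\label{eq:source}
(W_au)_m=a_mF\cos(k_mt)+(W_a\tilde u)_m\qquad\text{for }|m|\le\theta N.
\end{equation}
We treat the low and the high modes of $W_au$ separately.

\smallskip
1. \emph{The low modes.} Let $v=\sum_{|m|\le\theta N}v_me^{imy}$ be the solution on $0\le t\le\pi$ of the finite linear system of ordinary differential equations
\begin{equation}\label{eq:cauchy}
(h_m-\lambda)v_m=-(Vv+W_au)_m,\qquad v_m(\pi)=\delta_{m0},\quad v_m'(\pi)=0.
\end{equation}
Here $\delta_{m0}$ is the Kronecker symbol. We extend $v$ to $\T^2$ evenly in $t$. We look for $a$ such that $v_m'(0)=0$ for all $m$, since then the extension belongs to $H^2$.

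Write $h_m-\lambda=-\de_t^2-p_m$. By \eqref{eq:theta} we have $sN^2/3\le p_m\le2sN^2$ and $|p_m'|\le CN^2$. If $x''+p_mx=f$, then the energy $\mathcal E=(x'^2+p_mx^2)^{1/2}$ satisfies $|\mathcal E'|\le C\mathcal E+|f|$. By Gronwall's lemma, for every $t_0\in[0,\pi]$,
\begin{equation}\label{eq:energy}
\sup_{[0,\pi]}\big(N|x|+|x'|\big)\le C\big(N|x(t_0)|+|x'(t_0)|+\|f\|\big).
\end{equation}
Split $v=v^0+v^a$, where $v^0$ is the solution for $a=0$ and $v^a$ is linear in $a$. Apply \eqref{eq:energy} to each mode with $t_0=\pi$, and sum with the weights $e^{|m|}$. The term containing $V$ comes with a factor $C/N$ and can be absorbed. Using \eqref{eq:Wa}, we get
\begin{equation}\label{eq:v}
|v^0|_2\le C,\qquad|v^a|_2\le C|a|/N.
\end{equation}

Let $X_m$ solve $X_m''+p_mX_m=0$ with $X_m(0)=1$ and $X_m'(0)=0$. By \eqref{eq:energy} we have $|X_m|\le C$ and $|X_m'|\le CN$. Multiply \eqref{eq:cauchy} by $X_m$, integrate by parts and use \eqref{eq:source}. The result is
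\[
v_m'(0)=\beta_m-\tau_ma_m-(\mathcal Ka)_m,
\]
where
\begin{gather*}
\beta_m=-X_m'(\pi)\delta_{m0}-\int_0^\pi X_m(Vv^0)_m\,dt,\qquad \tau_m=\int_0^\pi X_mF\cos(k_mt)\,dt,\\
(\mathcal Ka)_m=\int_0^\pi X_m\,(Vv^a+W_a\tilde u)_m\,dt.
\end{gather*}
By \eqref{eq:Wa}, \eqref{eq:v} and Lemma \ref{lem:loc}, we have $|\beta|\le CN$ and $|\mathcal Ka|\le CN^{-1/3}|a|$.

\begin{claim}\label{claim:tau}
$\tau_m\ge N^{-1/4}/C$ for all $|m|\le\theta N$.
\end{claim}

Indeed, \eqref{eq:mathieu} gives $\|F'\|^2+N^2\|\sqrt q\,F\|^2\le CN$. Hence $\sup F^2\le CN^{1/2}$, and since $\|F\|=1$,
\[
I:=\int_0^\pi F\,dt\ge N^{-1/4}/C.
\]
Let $t_1=N^{-2/5}$. By the Cauchy--Schwarz inequality and by an integration by parts, respectively,
\[
\int_{t_1}^\pi F\,dt\le C\|\sqrt q\,F\|\,t_1^{-1/2}\le CN^{-3/10},\qquad\left|\int_0^\pi F\cos(2k_mt)\,dt\right|\le CN^{-1/2}.
\]
Both quantities are $o(I)$. Finally $k_m^2-p_m=O(N^2t^2+N)$, so that variation of constants gives
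\[
X_m(t)-\cos(k_mt)=O(Nt^3+t)=O(N^{-1/5})\qquad\text{on }[0,t_1].
\]
Therefore $\tau_m=(\frac12+o(1))I$ uniformly in $m$, and Claim \ref{claim:tau} is proved.

Since $N^{-1/3}=o(N^{-1/4})$, a Neumann series solves the equations $\tau_ma_m+(\mathcal Ka)_m=\beta_m$, with $|a|\le CN^{5/4}$. We fix this $a$ and put $W=W_a$. Then $v\in H^2\cap\cH$, and
\[
P_0(H-\lambda)v=-P_0(Wu),\qquad v|_\Gamma=1,\qquad|v|_2\le CN^{1/4}.
\]

\smallskip
2. \emph{The high modes.} For $|m|\ge3N/2$ we have $h_m-\lambda\ge sN^2$. Hence a Neumann series in the norm $|\cdot|_2$ gives $w\in H^2\cap\cH$ with
\[
w=P_2w,\qquad P_2(H-\lambda)w=-P_2(Wu),\qquad|w|_2\le CN^{-2}|Wu|_2\le1.
\]
Set $z=v+w$. Then
\[
(H-\lambda)z+Wu=(1-P_0)Vv+(1-P_2)Vw+(1-P_0-P_2)(Wu).
\]
Each of the three terms has $|\cdot|_2$-norm $O(N^{5/4})$, and contains only modes with $\theta N<|m|<3N/2$. For these modes $d_2(m)\ge\theta N$, so each term has negligible $L^2$ norm.

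It remains to estimate $z-1=w$ on $\Gamma$. We have
\[
\|(H-\lambda)w\|_{L^2(\Sigma_2)}\le\|W\|_0\,\|u\|_{L^2(\Sigma_2)}+\|(1-P_2)Vw\|,
\]
which is negligible by Corollary \ref{cor:small}. By Lemma \ref{lem:agmon} and \eqref{eq:trace}, so is $\|w\|_{L^2(\Gamma)}$.
\end{proof}

\subsection{Prescribing an eigenfunction on a circle}\label{sec:trace}
Choose $c\in(0,\frac1{20})$, depending only on $s$, such that the four negligible quantities in Corollary \ref{cor:small} and Proposition \ref{prop:wave} are at most $e^{-4cN}$. Then choose $\rho>0$, depending only on $s$, such that
\[
(\sqrt s+3)\rho\le c,\qquad e^\rho<2s+1,\qquad\|U\|_\rho<\infty.
\]
Set $\e=e^{-2cN}$ and $V_1=V+\e W$. By Proposition \ref{prop:wave},
\begin{equation}\label{eq:V1}
\|V_1-V\|_\rho\le CN^{5/4}e^{-cN}.
\end{equation}
In particular $(*)$ applies to $V_1$. We write $\lambda_1=\lambda_N(V_1)$.

\begin{lemma}\label{lem:almost}
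There are $r\in(0,\rho/4]$, depending only on $s$, and an eigenfunction $u_1\in\cH$ of $H_{V_1}$ with eigenvalue $\lambda_1$, such that the function $\sigma(y)=u_1(\pi,y)$ and $u_1$ satisfy
\[
\|\sigma-1\|_{2r}\le e^{-9cN/10},\qquad\|q^Nu_1\|_{2r}\le Ne^{cN/10}.
\]
\end{lemma}

\begin{proof}
We first prove $L^2$ estimates, then a rough analytic estimate, and finally we interpolate.

1. The function $\psi=\e^{-1}u+z$ satisfies
\[
\|(H_{V_1}-\lambda)\psi\|=\|(H-\lambda)z+Wu+\e Wz\|\le CN^{3/2}e^{-2cN}.
\]
Let $u_1$ be the orthogonal projection of $\psi$ on the eigenspace of $\lambda_1$. Since the projection commutes with $H_{V_1}$, the same bound holds for $(H_{V_1}-\lambda)(\psi-u_1)$. By $(*)$ and \eqref{eq:trace}, we get $\|\psi-u_1\|_{H^1}\le CN^{5/2}e^{-2cN}$. By the choice of $c$ it follows that
\[
\|\sigma-1\|\le e^{-cN},\qquad\|u_1\|_{L^2(\Sigma_2)}\le CN^{1/4},\qquad\|u_1\|\le Ce^{2cN}.
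\]
In particular $u_1\neq0$. Outside $\Sigma_2$ we have $q\le\cos^2(\pi/8)<e^{-2c}$. Therefore $\|q^Nu_1\|\le N$.

2. Since $Q=s+\frac12-\frac12\cos t$, the Fourier coefficients of $u_1$ satisfy
\[
D(j,m)\,\hat u_1(j,m)=\frac{m^2}4\big(\hat u_1(j-1,m)+\hat u_1(j+1,m)\big)-\big((U+V_1)u_1\big)^{\wedge}(j,m),
\]
where $D(j,m)=j^2+(s+\frac12)m^2-\lambda_1$. Fix $\kappa$ with $e^\rho/(2s+1)<\kappa<1$. There is $A_1$, depending only on $s$, such that
\[
D(j,m)\ge\max\left(N^2,\frac{e^\rho m^2}{2\kappa}\right)\qquad\text{for }|j|+|m|>A_1N.
\]
The sum $S_T=\sum|\hat u_1(j,m)|\,e^{\rho\min(|j|+|m|,T)}$ is finite for every $T$, because $u_1$ is smooth. Use the Cauchy--Schwarz inequality for $|j|+|m|\le A_1N$, and the equation for the other frequencies. This gives
\[
S_T\le CNe^{\rho A_1N}\|u_1\|+\big(\kappa+N^{-2}\|U+V_1\|_\rho\big)S_T.
\]
Absorb the last term and let $T\to\infty$. Since $\|q\|_\rho\le e^\rho$, we find $A_2$, depending only on $s$, such that
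\[
\|\sigma-1\|_\rho\le e^{A_2N},\qquad\|q^Nu_1\|_\rho\le e^{A_2N}.
\]

3. Put $A_3=2(A_2+1)/\rho$ and $r=\min(\rho/4,\,c/(40A_3))$. Suppose that $\|f\|_\rho\le e^{A_2N}$ and $\|f\|\le B$, where $B\ge e^{-N}$. Splitting the Fourier series at $|j|+|m|=A_3N$, we obtain
\[
\|f\|_{2r}\le CNe^{2rA_3N}B+e^{-\rho A_3N/2}e^{A_2N}\le e^{cN/10}B.
\]
Apply this to $\sigma-1$ with $B=e^{-cN}$, and to $q^Nu_1$ with $B=N$.
\end{proof}

The last correction is explicit. It rests on the following observation: if we multiply an eigenfunction by $1+h$, where $h$ is small and divisible by the \emph{square} of the eigenfunction, we get an exact eigenfunction for a potential that has no poles on the nodal set.

\begin{proof}[Proof of Proposition \ref{prop:dense}]
Let $r$, $u_1$ and $\sigma$ be as in Lemma \ref{lem:almost}. Write $M=M_N$ and $\eta=\min(M^{-2},e^{-cN-2rM})$. Define
\[
d(y)=\frac{1+\eta\cos My-\sigma(y)}{\sigma(y)^3},\qquad p=q^{N+1},\qquad G=p^2d,\qquad h=u_1^2G,
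\]
and let $u'=u_1(1+h)$. Since $p(\pi)=1$, we have
\begin{equation}\label{eq:target}
u'(\pi,y)=\sigma+\sigma^3d=1+\eta\cos My.
\end{equation}
By Lemma \ref{lem:almost}, with constants independent of $M$,
\[
\|d\|_{2r}\le Ce^{-9cN/10},\qquad\|h\|_{2r}\le CN^2e^{-7cN/10}.
\]

Let $L=\de_t^2+Q\de_y^2$ and $\langle f,g\rangle=\de_tf\,\de_tg+Q\,\de_yf\,\de_yg$. The Leibniz rule gives $Lu'=(1+h)Lu_1+u_1Z$, where
\[
Z=Lh+4G\langle u_1,u_1\rangle+2u_1\langle u_1,G\rangle.
\]
Since $Lu_1=(U+V_1-\lambda_1)u_1$, this means that
\[
H_{V'}u'=\lambda_1u',\qquad\text{where}\quad V'=V_1+\frac Z{1+h}.
\]

Let us estimate $Z$. The $\|\cdot\|_r$-norms of the first and second derivatives of any function $f$ are at most $C\|f\|_{2r}$. Hence the four functions
\begin{gather*}
pu_1=q\cdot q^Nu_1,\qquad p'u_1=(N+1)q'\cdot q^Nu_1,\\
p\,\de_tu_1=\de_t(pu_1)-p'u_1,\qquad p\,\de_yu_1=\de_y(pu_1)
\end{gather*}
have $\|\cdot\|_r$-norm at most $CN^2e^{cN/10}$. Moreover
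\begin{align*}
G\langle u_1,u_1\rangle&=d\,\big((p\,\de_tu_1)^2+Q(p\,\de_yu_1)^2\big),\\
u_1\langle u_1,G\rangle&=2d\,(p'u_1)(p\,\de_tu_1)+Q\,\de_yd\,(pu_1)(p\,\de_yu_1).
\end{align*}
Thus $\|Z\|_r\le CN^4e^{-7cN/10}$. The functions $Z$ and $h$ are real and even in each variable. Together with \eqref{eq:V1}, this shows that $V'_N:=V'$ tends to $V$ in $\cA_r$. By $(*)$ we have $\lambda_1=\lambda_N(V')$.

Finally, let $\f=Q^{1/4}u'$. It is symmetric about $t=\pi$, so $\de_t\f$ and $\de_t\de_y\f$ vanish on $\Gamma$. By \eqref{eq:target}, the $M$ points $(\pi,2\pi j/M)$ are critical, and at these points
\[
\f>0,\qquad-\f\le\de_y^2\f<0,
\]
because $\eta M^2\le1$. Since $Q'(\pi)=0$, equation \eqref{eq:eig} gives at the same points
\[
\de_t^2\f=(V'-\lambda_1)\f-(s+1)\de_y^2\f\le(\delta+s+1-\lambda_1)\f<0.
\]
So they are nondegenerate local maxima.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
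Let $r$ be as in Proposition \ref{prop:dense}. For $n\in\N$, let $\mathcal O_n$ be the set of $V$ in the ball $\{V\in\cA_r:\|V\|_r<\delta\}$ with the following property: for some $N\in\cN$ with $N\ge n$, the eigenvalue $\lambda_N(V)$ has an eigenfunction $u\in\cH$ such that $Q^{1/4}u$ has at least $\omega(E_N+1)$ nondegenerate local maxima.

By $(*)$ and elliptic regularity, this eigenfunction can locally be chosen to depend continuously on $V$ in the $\mathcal C^2$ topology. Hence $\mathcal O_n$ is open. Trigonometric polynomials are dense in $\cA_r$, so Proposition \ref{prop:dense} with $M_N=\lceil\omega(E_N+1)\rceil$ shows that $\mathcal O_n$ is dense in the ball. The set $\bigcap_n\mathcal O_n$ is therefore residual. Its elements have the required property, since $E_N\to\infty$ and $|\lambda_N(V)-E_N|<1$.
\end{proof}

\section{Nodal intersections and bad curves}\label{sec:curve}

\subsection{Approximation by nodal curves}
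In this section the operator is fixed, and the flexibility comes from the dimension of its eigenspaces. We show that nodal curves are dense in a small ball of $\cB_r$. The approximating harmonic polynomial is a superposition of Gaussian beams along the great circles normal to the given curve.

\begin{prop}\label{prop:nodal}
For every $r>0$ there is $\delta>0$ with the following property. Let $h\in\cB_r$ be a trigonometric polynomial with $\|h\|_{\cB_r}<\delta$. Then for every large odd $\ell$ there are a real homogeneous harmonic polynomial $P_\ell$ of degree $\ell$ on $\R^3$ and a function $h_\ell\in\cB_r$, such that $\|h_\ell-h\|_{\cB_r}=O(1/\ell)$ and
\[
P_\ell(x_{h_\ell}(y))=0,\qquad\de_3P_\ell(x_{h_\ell}(y))\ne0\qquad\text{for all }y\in\T.
\]
\end{prop}

\begin{proof}
Since $h$ is a trigonometric polynomial, there is $r'\in(r,r+1)$ such that $h$ and its first three derivatives are bounded by $\delta$ on the strip $S=\{|\operatorname{Im}y|\le r'\}$. Below, the dot is the complex bilinear product, $e_3=(0,0,1)$, and the constants in $O(\delta)$ depend only on $r$. Write $x=x_h$ and
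\[
\gamma=\frac x{\sqrt{1+h^2}},\qquad\nu=\frac{x\times x'}{\sqrt{1+h^2+h'^2}},\qquad\zeta=\gamma+i\nu.
\]
For small $\delta$ these maps are holomorphic near $S$. They satisfy
\begin{gather*}
\gamma\cdot\gamma=\nu\cdot\nu=1,\qquad\gamma\cdot\nu=\gamma\cdot\gamma'=\gamma\cdot\nu'=0,\\
\gamma(y+\pi)=-\gamma(y),\qquad\nu(y+\pi)=\nu(y).
\end{gather*}
For odd $\ell$, define the homogeneous polynomial
\[
P_\ell(X)=\frac1i\int_0^{2\pi}\big(\zeta(\xi)\cdot X\big)^\ell\,d\xi.
\]
It is harmonic because $\zeta\cdot\zeta=0$. It is real because $\zeta(\xi+\pi)=-\overline{\zeta(\xi)}$ for real $\xi$.

Let $y\in S$ and let $\tau$ be a complex number with $|\tau|\le1$. By periodicity we can move the contour to $\xi=y+u$, with $u$ real. This gives
\begin{equation}\label{eq:integral}
(1+h(y)^2)^{-\ell/2}\,P_\ell\left(x(y)+\frac\tau\ell e_3\right)=\frac1i\int_{-\pi/2}^{3\pi/2}\left(\Phi(y,u)+\frac\tau\ell\Psi(y,u)\right)^\ell du,
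\end{equation}
where
\[
\Phi(y,u)=\zeta(y+u)\cdot\gamma(y),\qquad\Psi(y,u)=\frac{\zeta(y+u)\cdot e_3}{\sqrt{1+h(y)^2}}.
\]
We have $\Psi=i+O(\delta)$, and $\Phi-\cos u$ is $O(\delta)$ together with its first two derivatives in $u$. By the identities above, $\Phi-\cos u$ and its first derivative vanish at $u=0$ and at $u=\pi$. Since $\cos u\le1-\frac25u^2$ for $|u|\le\pi/2$, for small $\delta$ we get
\[
|\Phi(y,u)|\le1-\frac{u^2}3,\qquad|\Phi(y,\pi+u)|\le1-\frac{u^2}3\qquad\text{for }|u|\le\frac\pi2.
\]
Hence the integrand in \eqref{eq:integral} is bounded by $Ce^{-\ell u^2/3}$ at the points $u$ and $\pi+u$. Rescale $u$ by $\sqrt\ell$ around $0$ and $\pi$, and recall that $\ell$ is odd. We find that $\sqrt{\ell/2\pi}$ times \eqref{eq:integral} converges, uniformly in $y$ and $\tau$, to
\[
\frac1i\left(a_+^{-1/2}e^{b_+\tau}-a_-^{-1/2}e^{-b_-\tau}\right)=2\sin\tau+O(\delta).
\]
Here $a_+=-\de_u^2\Phi(y,0)$ and $a_-=\de_u^2\Phi(y,\pi)$ are $1+O(\delta)$, while $b_+=\Psi(y,0)$ and $b_-=\Psi(y,\pi)$ are $i+O(\delta)$.

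By Rouch\'e's theorem, if $\delta$ is small and $\ell$ is large, then for each $y\in S$ the function \eqref{eq:integral} has exactly one zero $\tau_\ell(y)$ in the unit disk, and this zero is simple. Thus $\tau_\ell$ is holomorphic and bounded by $1$ in the interior of $S$. By uniqueness, it is real on the real axis and satisfies $\tau_\ell(y+\pi)=-\tau_\ell(y)$. Since $r'>r$, Cauchy's estimates show that $\|\tau_\ell\|_{\cB_r}$ is bounded independently of $\ell$. We take $h_\ell=h+\tau_\ell/\ell$.
\end{proof}

\subsection{The generic curve}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Let $\delta$ be as in Proposition \ref{prop:nodal}. Enlarging $\omega$, we may assume that $\omega(\ell)\to\infty$. Let $\mathcal O_n$ be the set of $h$ in the ball $\{\|h\|_{\cB_r}<\delta\}$ for which there is a normalized real spherical harmonic $Y$, of some degree $\ell\ge n$, such that:
\begin{enumerate}
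\item[(a)] all the zeros of $Y\circ\gamma_h$ are simple, and they cut $\T$ into intervals of length less than $1/(\ell\,\omega(\ell))$;
\item[(b)] $\sup|Y\circ\gamma_h|<e^{-\omega(\ell)}$.
\end{enumerate}
For a fixed $Y$ these are open conditions on $h$, so $\mathcal O_n$ is open.

To see that it is dense, it is enough to approximate a function $h_\ell$ given by Proposition \ref{prop:nodal}, with $\ell\ge n$. Let $\tilde h=h_\ell+\eta\cos My$, where $M>\pi\ell\,\omega(\ell)$ is an odd integer. Then
\[
P_\ell(x_{\tilde h}(y))=\eta\cos(My)\int_0^1\de_3P_\ell\big(x_{h_\ell}(y)+\xi\eta\cos(My)\,e_3\big)\,d\xi.
\]
For small $\eta>0$ the integral does not vanish. So the zeros of the left-hand side are those of $\cos My$, they are simple, and its supremum is $O(\eta)$. Therefore $\tilde h\in\mathcal O_n$ for all small $\eta>0$, with $Y$ a multiple of $P_\ell|_{S^2}$.

The set $\bigcap_n\mathcal O_n$ is thus residual, and its elements satisfy (1) and (2). Let $h$ be one of them, and suppose that a nonzero homogeneous polynomial vanishes on an arc of $\gamma_h$. By analyticity, one of its irreducible factors $R$ vanishes on the whole curve. The harmonic polynomial defining $Y_k$ is not divisible by $R$, because it does not vanish identically on $\gamma_h$. By B\'ezout's theorem, $Y_k$ has at most $2\ell_k\deg R$ zeros on $\gamma_h$. For large $k$ this contradicts (a).
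\end{proof}

\end{document}
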